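# Sharp exponent criteria for the holonomicity of log-isocrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caro attached to an overconvergent log-isocrystal $\mathcal E$ a holonomic module $u_{T,+}\mathcal E$ and a comparison map $\rho_{\mathcal E}:u_{T,+}\mathcal E\to\mathcal E({}^\dagger Z)$. Caro and Tsuzuki proved that $\rho_{\mathcal E}$ is an isomorphism under non-Liouville hypotheses on the exponents and on their differences. We remove the hypothesis on differences, replace the other by a one-sided condition, and prove that the resulting condition is necessary. We also determine exactly when $\mathcal E({}^\dagger Z)$ is coherent, holonomic, overcoherent or overholonomic. As a consequence, overcoherence is not preserved by duality in the absence of a Frobenius structure.

## 1. Introduction

Let $\mathcal V$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, with perfect residue field and fraction field $K$. We normalise $|p|=1/p$. Let $\mathfrak X$ be a smooth, separated, quasi-compact formal $\mathcal V$-scheme, and let $\mathcal Z=\bigcup\mathcal Z_i$ be a relative strict normal crossing divisor. Roman letters denote special fibres. Let $T$ be a divisor of $X$. Write $\mathcal D^\dagger_T=\mathcal D^\dagger_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$, and write $\mathcal D^\dagger_{\#,T}$ for its logarithmic analogue. We omit $T$ when it is empty.

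Throughout, $\mathcal E$ is a *log-isocrystal overconvergent along $T$*. This means a coherent $\mathcal D^\dagger_{\#,T}$-module that is locally projective of finite type over $\mathcal O_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$. It induces an isocrystal $\mathcal E({}^\dagger Z)$ overconvergent along $T\cup Z$, and there is a natural map
$$\rho_{\mathcal E}:\ u_{T,+}\mathcal E=\mathcal D^\dagger_T\otimes_{\mathcal D^\dagger_{\#,T}}\mathcal E(\mathcal Z)\longrightarrow\mathcal E({}^\dagger Z).$$

The *exponents* of $\mathcal E$ are the eigenvalues of its residues along the components $Z_i\not\subset T$. They lie in $\mathbb Z_p$ [CT, §1.1]. Twisting by $a\mathcal Z$ subtracts $a$ from them.

The *type* of $\alpha\in\mathbb Z_p$ is $\liminf_{n\to+\infty}|\alpha-n|^{1/n}\in[0,1]$. It depends only on $\alpha$ modulo $\mathbb Z$. The number $\alpha$ is *Liouville* if $\alpha$ or $-\alpha$ has type $<1$. Having type 1 is strictly weaker than being non-Liouville (§7).

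### Previous results

Caro [C] proved that $u_{T,+}\mathcal E$ is holonomic, meaning that it is coherent and its dual is concentrated in degree zero. He proved that $\rho_{\mathcal E}$ is an isomorphism when $\mathcal E$ has no logarithmic poles, and conjectured a generalisation [C, 6.15]. Caro and Tsuzuki then proved the following, which are to my knowledge the best results so far.

* Suppose that no exponent is Liouville or a positive integer, and that no difference of two exponents along a component is Liouville. Then $\rho_{\mathcal E}$ is an isomorphism, and relative logarithmic and rigid cohomology agree [CT, Theorem 1.1.1 and §2.2].
* Suppose that $T=\emptyset$ and that the group generated by all the exponents contains no Liouville number. Then $u_+\mathcal E$ and $\mathcal E({}^\dagger Z)$ are overholonomic [CT, Theorem 2.3.13].

The recent version over Laurent series fields [L] assumes more about the exponents. Berthelot's example at the end of [B1] shows that some hypothesis is needed.

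There are two related lines of work. Kedlaya and Shiho [K] and Wang [W] decompose connections on annuli and polyannuli along "Liouville partitions" of the exponents. This allows some Liouville differences, but it is a two-sided sufficient condition. For Ardakov–Wadsley modules, Bitoun and Bode [BB] give a sufficient condition for coadmissibility in terms of positive type, and prove it necessary for $t^\alpha$ on the punctured disc.

### New results

Call $\alpha\in\mathbb Z_p$ **admissible** if it has type 1 and is not a positive integer.

**Theorem A.** *The map $\rho_{\mathcal E}$ is an isomorphism if and only if every exponent of $\mathcal E$ is admissible.*

**Theorem B.** *The following are equivalent:*

1. *$\mathcal E({}^\dagger Z)$ is coherent over $\mathcal D^\dagger_T$;*
2. *$\mathcal E({}^\dagger Z)$ is holonomic over $\mathcal D^\dagger_T$;*
3. *every exponent has type 1.*

**Theorem C.** *Let $\mathfrak X\to\mathfrak S$ be a smooth morphism of smooth formal schemes such that $\mathcal Z$ has strict normal crossings relative to $\mathfrak S$.*

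1. *If every exponent is admissible, then*
$$\Omega^\bullet_{\mathfrak X/\mathfrak S}(\log\mathcal Z)\otimes\mathcal E\longrightarrow\Omega^\bullet_{\mathfrak X/\mathfrak S}\otimes\mathcal E({}^\dagger Z)$$
*is a quasi-isomorphism. In relative dimension one the converse holds.*
2. *Let $\mathfrak X$ be a proper curve and $T=\emptyset$. Then $H^1_{\rm rig}(X\setminus Z,\mathcal E({}^\dagger Z))$ is finite-dimensional if and only if every exponent has type 1.*

Now let $T=\emptyset$. On each nonempty intersection $\mathcal Z_I=\bigcap_{i\in I}\mathcal Z_i$, the residues $\mathrm{Res}_i$ ($i\in I$) are commuting endomorphisms of $\mathcal E|_{\mathcal Z_I}$. Let $\Sigma(\mathcal E)$ be the set of eigenvalues of all the operators $\sum_{i\in I}m_i\mathrm{Res}_i$, for all such $I$ and all integers $m_i\ge1$. It contains the exponents and lies in the monoid they generate.

**Theorem D.** *Let $T=\emptyset$, and let $\mathcal M$ be either $\mathcal E({}^\dagger Z)$ or $u_+\mathcal E$.*

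1. *$\mathcal M$ is overcoherent if and only if every element of $\Sigma(\mathcal E)$ has type 1.*
2. *$\mathcal M$ is overholonomic if and only if $\Sigma(\mathcal E)$ contains no Liouville number. This is also equivalent to the overcoherence of both $\mathcal M$ and its dual $\mathbb D\mathcal M$.*

**Corollary E.** *There is an overcoherent holonomic $\mathcal D^\dagger$-module on $\widehat{\mathbb P}^1_{\mathcal V}$ whose dual is not overcoherent.*

Thus the equivalence of overcoherence and overholonomicity, proved in [CT] for modules with Frobenius structure, fails without that structure.

Our method does not decompose $\mathcal E$ near the divisor. We use the fact that integer-valued polynomials in $t\partial_t$ act with norm subexponential in their degree. Theorems A–C then reduce to interpolation estimates on $\mathbb Z_p$. Theorem D combines these results with the descent by alterations used in [CT].

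## 2. Preliminaries

### 2.1. Results used from [C]

**(C1)** The module $u_{T,+}\mathcal E$ is holonomic, and its localisation along $Z$ is $\mathcal E({}^\dagger Z)$. The tensor product defining it may be taken over the logarithmic operators of finite order [C, 5.25, 6.5, 4.21].

**(C2)** A locally projective $\mathcal O_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$-module of finite type with integrable logarithmic connection is a log-isocrystal as soon as its restriction to $\mathfrak X\setminus Z$ is an isocrystal overconvergent along $T$. In that case, for each $\eta<1$ and each section $e$ on a small enough standard strict neighbourhood of the tube of $X\setminus T$, one has $\|\partial_\#^{[k]}e\|\eta^{|k|}\to0$ [C, 4.16, 4.18, 4.19]. Here $\partial_\#^{[k]}=\prod_i\binom{t_i\partial_i}{k_i}$ in logarithmic coordinates.

**(C3)** For $T=\emptyset$ one has $\mathbb D\,u_+\mathcal E\simeq u_+(\mathcal E^\vee(-\mathcal Z))$ [C, 5.22, 5.25]. The logarithmic Spencer resolution of $\mathcal E(\mathcal Z)$, with scalars extended to $\mathcal D^\dagger$, is a resolution of $u_+\mathcal E$ [C, 2.17, 2.19, 4.22].

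### 2.2. Polynomials

For $P\in K[z]$ put $|P|=\sup_{z\in\mathbb Z_p}|P(z)|$. Suppose $\deg P<n$ and $c\in\mathbb Z_p$. Newton's formula gives $P=\sum_{k<n}c_k\binom{z-c}{k}$, where each $c_k$ is an integer combination of $P(c),\dots,P(c+n-1)$. Hence
$$|P|=\max_k|c_k|=\max_{0\le l<n}|P(c+l)|.\tag{1}$$

The partial fraction expansion $\binom yn^{-1}=\sum_{i<n}(-1)^{n-1-i}n\binom{n-1}{i}(y-i)^{-1}$ gives
$$\Big|\binom yn\Big|\ge\min_{0\le i<n}|y-i|.\tag{2}$$

Put $\delta_n(\alpha)=\min_{1\le l\le n}|\alpha-l|$. Then $\alpha$ is admissible if and only if $\delta_n(\alpha)^{1/n}\to1$.

### 2.3. Local notation

Locally, $\mathfrak X=\operatorname{Spf}A$ is connected with coordinates $t_1,\dots,t_d$, and $T$ is defined by the reduction of some $f\in A$. We take $f=1$ if $T=\emptyset$. The components of $\mathcal Z$ whose special fibre is not in $T$ are $V(t_1),\dots,V(t_s)$. The equations of the other components are units in $\mathcal O_{\mathfrak X}({}^\dagger T)_{\mathbb Q}$ and play no role. Put
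$$t=t_1\cdots t_s,\qquad \theta_i=t_i\partial_i,\qquad \partial^{[k]}=\partial^k/k!.$$

Let $B_m^\circ=A\langle y\rangle/(f^{p^{m+1}}y-p)$, and give $B_m=B_m^\circ[1/p]$ the norm with unit ball $B_m^\circ$. The reduction of $B_m^\circ$ is
$$\bar A\oplus\bigoplus_{j\ge1}(\bar A/\bar f^{p^{m+1}})\,y^j.$$
For $i\le s$, the element $t_i$ is not a zero divisor on it, because $\bar A$ is regular and $Z_i\not\subset T$. So multiplication by $t_i$ is an isometry of $B_m$.

Write $E=\Gamma(\mathfrak X,\mathcal E)=\varinjlim E_m$. Here, for large $m$, $E_m$ is the image of a fixed idempotent matrix on a finite free $B_m$-module. It carries the induced norm and the logarithmic connection. Extend the norm to $E_m[1/t]$ by $\|t^{-n}e\|=\|e\|$, and let $\widehat E_m$ be the completion. Then $E^\dagger=\Gamma(\mathfrak X,\mathcal E({}^\dagger Z))$ is the subspace of $\varinjlim\widehat E_m$ consisting of the sums
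$$\sum_{n\ge0}t^{-n}e_n,\qquad e_n\in E_m,\quad\|e_n\|=O(\eta^n),\tag{3}$$
for some $m$ and some $\eta<1$. In (3) we may increase $m$ without changing $\eta$. When $T=\emptyset$ we drop the index $m$.

By (C2) and uniform boundedness, $\|\binom{\theta_i}{k}\|=O(R^k)$ on $E_m$, for any $R>1$ and all $m$ large in terms of $R$. Combine this with (1) and the identity $P(\theta_i)t^{-n}=t^{-n}P(\theta_i-n)$. For every $R>1$ and every large $m$ we obtain a constant $C$ such that
$$\|P(\theta_i)\|\le C\,R^{\deg P}|P|\quad\text{on }E_m\text{ and }\widehat E_m,\qquad P\in K[z],\ i\le s.\tag{4}$$

Fix $i\le s$, and let $b(z)=\prod_{j=1}^r(z-\alpha_j)$ be the characteristic polynomial of the residue along $\mathcal Z_i$. By Cayley–Hamilton, $b(\theta_i)E_m\subset t_iE_m$ for large $m$. Hence
$$b(\theta_i-l)\,t_i^lE_m\subset t_i^{l+1}E_m\qquad(l\in\mathbb Z).\tag{5}$$

Finally, $\partial^{[k]}$ has norm at most $p^{|k|/p^m}$ in Berthelot's ring of level $m$. So a series $\sum_k\partial^{[k]}b_k$, with $b_k\in B_m$ and $\|b_k\|=O(\eta^{|k|})$ for some $\eta<1$, is a section of $\mathcal D^\dagger_T$.

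### 2.4. The algebraic comparison

Let $T=\emptyset$. Let $D$ be the ring of finite-order differential operators on $A_K=A[1/p]$. Put $\vartheta_i=\theta_i$ for $i\le s$ and $\vartheta_i=\partial_i$ for $i>s$. Let $D_\#\subset D$ be the subring generated by $A_K$ and the $\vartheta_i$.

For a ring $\Lambda\supset D$ and a $D_\#$-module $G$, let $\mathrm{Kos}(\Lambda,G)$ be the homological Koszul complex of the commuting operators
$$\Delta_i(P\otimes g)=P\vartheta_i\otimes g-P\otimes\vartheta_ig$$
on $\Lambda\otimes_{A_K}G$. It is the Spencer complex with scalars extended to $\Lambda$, and its $H_0$ is $\Lambda\otimes_{D_\#}G$. Since $\theta_i=\partial_it_i-1$, we have
$$\Delta_i=-1\otimes(\theta_i+1)\qquad\text{if }i\le s\text{ and }t_iG=0.\tag{6}$$

The next lemma is classical.

**Lemma 1.** *If no exponent is a positive integer, then $D\otimes_{D_\#}t^{-1}E\to E[1/t]$ is bijective.*

*Proof.* Let $G=t_1^{-n_1}\cdots t_s^{-n_s}E$ with all $n_j\ge1$, and let $G'=t_i^{-1}G$. By (5), the operator $\theta_i+1$ on $G'/G$ is killed by a polynomial with roots $\alpha_j-n_i\ne0$. So it is invertible, and $\mathrm{Kos}(D,G'/G)$ is acyclic by (6). Since $D$ is flat over $A_K$, it follows that $D\otimes_{D_\#}G\simeq D\otimes_{D_\#}G'$.

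In the limit, $D\otimes_{D_\#}t^{-1}E\simeq D\otimes_{D_\#}E[1/t]$. The last module is $E[1/t]$. Indeed, $Pt^n\in D_\#$ for large $n$, so $P\otimes x=Pt^n\otimes t^{-n}x=1\otimes Px$. ∎

## 3. Removing poles with subexponential loss

**Lemma 2.** *Suppose that none of $\alpha_1,\dots,\alpha_r\in\mathbb Z_p$ is a positive integer, and put $\delta_n=\min_j\delta_n(\alpha_j)$. For each $n\ge1$ there are polynomials $U_n,W_n$ of degree at most $2rn$ such that*
$$1=\binom{z-n}{n}U_n+W_n,\qquad \prod_j\binom{z-\alpha_j}{n}\ \text{divides}\ W_n,\qquad |U_n|,|W_n|\le\delta_{2n}^{-r}.$$

*Proof.* The roots of $\binom{z-n}{n}$ are $n+i$, and those of $\binom{z-\alpha_j}{n}$ are $\alpha_j+l$, for $0\le i,l<n$. Their differences are $\alpha_j-(n+i-l)$, where $1\le n+i-l<2n$. So the two polynomials are coprime, and
$$1=u_j\binom{z-n}{n}+v_j\binom{z-\alpha_j}{n}$$
for some $u_j,v_j$ of degree $<n$.

Evaluate this identity at the roots and apply (2). We get $|u_j(\alpha_j+l)|\le\delta_{2n}^{-1}$ and $|v_j(n+i)|\le\delta_{2n}^{-1}$. By (1), $|u_j|,|v_j|\le\delta_{2n}^{-1}$.

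Now multiply the $r$ identities, and take $W_n=\prod_jv_j\binom{z-\alpha_j}{n}$. Every other term of the product contains a factor $\binom{z-n}{n}$. Removing one such factor from each of these terms and summing gives $U_n$. ∎

**Proposition 3.** *Suppose that all exponents are admissible. For $N$ a power of $2$ and $k\in\{0,\dots,N-1\}^s$, there are operators $L_{N,k}$, preserving $E_m$ for all large $m$, such that*
$$t^{-N}e=\sum_k\partial^{[k]}\big(t^{-1}L_{N,k}\,e\big)\qquad(e\in E_m).\tag{7}$$
*For every $R>1$ and all $m$ large in terms of $R$, one has $\max_k\|L_{N,k}\|=O(R^N)$ on $E_m$.*

*Proof.* We first treat a single variable $t_i$, and drop the index $i$. Put
$$S_n^1=U_n(\theta),\qquad S_n^0=t^{-n}W_n(\theta).$$
The polynomial $W_n$ is divisible by $\prod_{0\le l<n}b(z-l)$. So (5) gives $W_n(\theta)E_m\subset t^nE_m$, and both operators preserve $E_m$. Let $R>1$. By (4), Lemma 2 and admissibility, for each large $m$ there is $C\ge1$ with $\|S_n^\epsilon\|\le CR^n$ for all $n$ and $\epsilon\in\{0,1\}$.

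Since $\partial^{[n]}t^{-n}=t^{-2n}\binom{\theta-n}{n}$, Lemma 2 gives an identity that halves the order of a pole:
$$t^{-2n}=\partial^{[n]}\,t^{-n}S_n^1+t^{-n}S_n^0.$$
Iterating it for $N=2^h$ gives
$$t^{-N}=\sum_{\epsilon\in\{0,1\}^h}\Big(\prod_{j<h}\partial^{[\epsilon_j2^j]}\Big)\,t^{-1}\,S_1^{\epsilon_0}S_2^{\epsilon_1}\cdots S_{2^{h-1}}^{\epsilon_{h-1}}.$$
The product in parentheses is an integer multiple of $\partial^{[k]}$, where $k=\sum\epsilon_j2^j<N$. This defines $L_{N,k}$, and $\|L_{N,k}\|\le C^hR^N$. Since $C^h$ is a fixed power of $N$ and $R>1$ was arbitrary, the required bound follows.

These identities hold in $K[t_i^{\pm1}]\langle\partial_i\rangle$, and these rings commute for different $i$. Their product over $i\le s$ is (7). ∎

## 4. Sufficiency

### 4.1. Admissible exponents make $\rho_{\mathcal E}$ an isomorphism

**Surjectivity.** We may assume $s\ge1$. Take $x\in E^\dagger$ as in (3). Grouping the terms with $N/2<n\le N$, and including $n=0$ in the first group, we write
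$$x=\sum_{N=1,2,4,\dots}t^{-N}e'_N,\qquad\|e'_N\|=O(\eta^{N/2}).$$
Choose $R>1$ with $\xi=R\eta^{1/2}<1$, and increase $m$ so that Proposition 3 applies. Then $\|L_{N,k}e'_N\|=O(\xi^N)$. Hence
$$g_k=\sum_{N>\max k_i}L_{N,k}e'_N$$
converges in $E_m$, and $\|g_k\|=O(\xi^{|k|/s})$.

Let $v_j$ be the columns of the idempotent defining $E_m$. Then $g_k=\sum_jb_{k,j}v_j$ with $\|b_{k,j}\|\le\|g_k\|$. So $P_j=\sum_k\partial^{[k]}b_{k,j}$ is a section of $\mathcal D^\dagger_T$, and (7) gives
$$x=\sum_jP_j(t^{-1}v_j).$$
To justify the rearrangement, restrict to $\mathfrak X\setminus(T\cup Z)$; this restriction is injective on $E^\dagger$. There the norms of the $\partial^{[k]}$ grow subexponentially, so the terms of the double series tend to zero. Thus $x$ lies in the image of $\rho_{\mathcal E}$.

**Injectivity.** A coherent $\mathcal D^\dagger_T$-module that vanishes outside $T$ is zero [B1, 4.3.12]. Apply this to the submodule generated by a local section of $\ker\rho_{\mathcal E}$. We are reduced to the case $T=\emptyset$.

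Let $\widehat D_m=\Gamma(\mathfrak X,\widehat{\mathcal D}^{(m)}_{\mathfrak X,\mathbb Q})$ and $D^\dagger=\varinjlim\widehat D_m$. By (C1) and Theorems A and B of [B1, §3.6],
$$\Gamma(\mathfrak X,u_+\mathcal E)=\varinjlim M_m,\qquad M_m=\widehat D_m\otimes_{D_\#}t^{-1}E.$$
Each $M_m$ is a finite module over a noetherian Banach algebra, so it is a Banach space for a quotient norm.

By Lemma 1 there is a natural $D$-linear map $\iota:E[1/t]\to M_m$. By Proposition 3, for each $R>1$ and each $m$ there is $C$ such that
$$\|\iota(t^{-N}e)\|\le C\,(R\,p^{s/p^m})^N\|e\|\qquad(e\in E,\ N=1,2,4,\dots).\tag{8}$$

Let $x=\sum_jP_j\otimes t^{-1}v_j$ lie in the kernel. Write $P_j=\sum_ka_{j,k}\partial^{[k]}$, where the $a_{j,k}$ decay geometrically. Let $x_N\in D\otimes_{D_\#}t^{-1}E$ be obtained by keeping the terms with $|k|<N$. Its image in $E[1/t]$ has the form $t^{-N}e_N$ with $e_N\in E$.

The norms of the $\partial^{[k]}$ on $\widehat E$ grow subexponentially, and $\rho_{\mathcal E}(x)=0$. So for some $\eta<1$,
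$$\|e_N\|=\|\rho_{\mathcal E}(x_N)\|=\|\rho_{\mathcal E}(x-x_N)\|=O(\eta^N).$$
Choose $R>1$ and $m$ such that $\eta Rp^{s/p^m}<1$ and all $P_j$ lie in $\widehat D_m$. Then $x_N\to x$ in $M_m$. By (8), also $x_N=\iota(t^{-N}e_N)\to0$. Hence $x=0$. ∎

This proves the "if" part of Theorem A. If all exponents merely have type 1, then those of $\mathcal E(a\mathcal Z)$ are admissible for large $a$. Therefore
$$\mathcal E({}^\dagger Z)\simeq u_{T,+}(\mathcal E(a\mathcal Z))\qquad(a\gg0).\tag{9}$$
With (C1), this proves (3)⇒(2) in Theorem B. The implication (2)⇒(1) holds by definition.

### 4.2. The de Rham comparison

We prove the first assertion of Theorem C(1) by adding the components of $Z$ to $T$ one at a time. By (C2), each intermediate module is again a log-isocrystal, and the exponents along the remaining components do not change.

Use §2.3 with $t=t_1$, $\theta=\theta_1$ and $E^\dagger=\Gamma(\mathfrak X,\mathcal E({}^\dagger Z_1))$. In relative coordinates, the logarithmic de Rham complex of $E^\dagger/E$ is the Koszul complex of commuting operators, one of which is $\theta$. So it suffices to prove that $\theta$ is bijective on $E^\dagger/E$.

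Put
$$P_n(z)=\prod_j\frac{\binom{\alpha_j-1-z}{n}}{\binom{\alpha_j-1}{n}},\qquad G_n(z)=\frac{1-P_n(z)}{z}.$$
By (5), $P_n(\theta)t^{-n}E_m\subset E_m$. By (2), $|P_n|\le\delta_n^{-r}$. By (1) and the identity $\binom zk/z=\frac1k\binom{z-1}{k-1}$, we have $|G_n|\le rn\,\delta_n^{-r}$. Hence, by (4), both $P_n(\theta)$ and $G_n(\theta)$ have norm $O(R^n)$ on $\widehat E_m$, for any $R>1$ and all large $m$.

Let $x$ be as in (3), and take $R<\eta^{-1}$. Then $y=\sum_nG_n(\theta)t^{-n}e_n$ lies in $E^\dagger$, and
$$x-\theta y=\sum_nP_n(\theta)t^{-n}e_n\in E_m.$$
This proves surjectivity.

Suppose now that $\theta x\in E$. After increasing $m$, we have $\theta x\in E_m$. The partial sums $x_n\in t^{-n}E_m$ of (3) satisfy
$$x_n=P_n(\theta)x_n+G_n(\theta)\theta x-G_n(\theta)\theta(x-x_n).$$
The first two terms lie in $E_m$, and the third tends to zero. Since $E_m$ is closed in $\widehat E_m$, we get $x\in E_m$. This proves injectivity. ∎

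## 5. Necessity

Every exponent occurs on an affine open set that avoids $T$ and meets only one component of $Z$. So in the local arguments below we assume $T=\emptyset$ and $s=1$, and write $t=t_1$, $\theta=\theta_1$. Put
$$Q_n=t^{-n}E/E\ \subset\ Q=E^\dagger/E\ \subset\ \widehat Q=\widehat E/E.$$
Estimate (4) also holds for the quotient norm on $\widehat Q$.

For $0<\eta<1$, let $\ell_\eta$ be the Banach space of sequences $(e_n)$ in $E$ with $\|e_n\|\eta^{-n}\to0$, normed by $\sup_n\|e_n\|\eta^{-n}$. The map $\sigma:\ell_\eta\to\widehat E$, $(e_n)\mapsto\sum t^{-n}e_n$, is bounded, and $E^\dagger=\bigcup_\eta\sigma(\ell_\eta)$.

We use a standard form of Grothendieck's factorisation theorem.

**Lemma 4.** *Let $g:V\to H$ and $g_m:V_m\to H$, for $m\in\mathbb N$, be bounded linear maps of Banach spaces with $g(V)\subset\bigcup_mg_m(V_m)$. Then there are $m$ and $C$ such that every $v\in V$ satisfies $g(v)=g_m(w)$ for some $w$ with $\|w\|\le C\|v\|$.*

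*Proof.* The images of the Banach spaces $V\times_HV_m$ cover $V$. By Baire's theorem one of them is not meagre. The open mapping theorem shows that the corresponding projection is surjective and open. ∎

**Proposition 5.** *If $\theta$ is surjective on $Q$, then every exponent is admissible.*

*Proof.* Suppose that $\alpha_1$ is not admissible. Then there is $\gamma\in(0,1)$ such that $\delta_n(\alpha_1)\le\gamma^n$ for infinitely many $n$. From now on, $n$ tends to infinity through such values.

*Step 1: choice of constants.* After passing to a subsequence, each $\delta_{n^2}(\alpha_j)^{1/n}$ converges to some $\gamma_j\in[0,1]$. Increase $\gamma<1$ so that it exceeds every $\gamma_j$ that is less than 1. Let $\varepsilon_n$ be the minimum of $n^{-2}$ and of those $\delta_{n^2}(\alpha_j)$ for which $\gamma_j=1$. Then $\varepsilon_n^{1/n}\to1$.

Fix $\lambda\in(\gamma,1)$. The operator $\theta^r$ is surjective on $Q$. Apply Lemma 4 to $\sigma:\ell_\lambda\to\widehat Q$ and to the maps $\theta^r\sigma:\ell_\eta\to\widehat Q$, for a sequence of $\eta$ tending to 1. An element $x\in Q_n$ has a preimage in $\ell_\lambda$ of norm at most $2\lambda^{-n}\|x\|$. So there are $\eta<1$ and $C$, independent of $n$, such that every $x\in Q_n$ can be written
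$$x=\theta^r\sum_kt^{-k}y_k,\qquad y_k\in E,\quad\|y_k\|\le C\lambda^{-n}\eta^k\|x\|.$$
Fix an integer $L\ge1$ with $\eta^L\le\gamma$, and put $N=Ln$. Then $N\le n^2$ for large $n$. Splitting the sum at $k=N$ gives
$$x=\theta^r(y'+y''),\qquad y'\in Q_N,\quad\|y'\|\le C\lambda^{-n}\|x\|,\quad\|y''\|\le C(\gamma/\lambda)^n\|x\|.\tag{10}$$

*Step 2: separating the small eigenvalues on $Q_N$.* For each $j$, choose $l_j\in[1,N]$ minimising $|\alpha_j-l_j|$, and put $\mu_j=\alpha_j-l_j$. At most one integer $l\in[1,n^2]$ satisfies $|\alpha_j-l|<n^{-2}$. So either $|\mu_j|\ge n^{-2}$ or $|\mu_j|=\delta_{n^2}(\alpha_j)$. For large $n$ it follows that
$$|\mu_j|\le\gamma^n\quad\text{or}\quad|\mu_j|\ge\varepsilon_n>\gamma^n.$$
Let $J$ be the set of $j$ for which the first alternative holds.

Put
$$\Pi_j(z)=\prod_{1\le l\le N,\ l\ne l_j}\frac{\alpha_j-l-z}{\alpha_j-l}.$$
By the choice of $l_j$, each factor of the denominator satisfies $|\alpha_j-l|\ge|l-l_j|\ge n^{-2}$. So the denominator has absolute value at least $|(l_j-1)!\,(N-l_j)!|$. For $z\in\mathbb Z_p$, the numerator is a product of two runs of consecutive $p$-adic integers, of lengths $l_j-1$ and $N-l_j$. It is therefore divisible by $(l_j-1)!\,(N-l_j)!$. Hence $|\Pi_j|\le1$.

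Define
$$\Pi=\prod_j\Pi_j\cdot\prod_{j\notin J}(1-z/\mu_j),\qquad P=z^{r-\#J}\prod_{j\in J}(z-\mu_j).$$
These polynomials have the following properties.

* $\deg\Pi\le rN$, $|\Pi|\le\varepsilon_n^{-r}$ and $|z^r-P|\le\gamma^n$.
* $\Pi(\theta)P(\theta)$ kills $Q_N$, by (5).
* If $|\mu|\le\gamma^n$ then $|\Pi(\mu)|=1$. Indeed $\Pi(0)=1$, and every root of $\Pi$ has absolute value at least $\varepsilon_n$.

*Step 3: the contradiction.* Choose $l\in[1,n]$ such that $\mu=\alpha_1-l$ satisfies $|\mu|\le\gamma^n$. The operator $\theta-\mu$ is not invertible on the subquotient $t^{-l}E/t^{-l+1}E$ of $Q_n$. So $\mu$ is a root of the minimal polynomial of $\theta$ on $Q_n$, which exists by (5). Hence there is a nonzero $x\in Q_n$ with $\theta x=\mu x$.

Apply $\Pi(\theta)$ to (10). This gives
$$\Pi(\mu)x=\Pi(\theta)\big(\theta^r-P(\theta)\big)y'+\Pi(\theta)\theta^ry''.$$
By (4), for every $R>1$ there is a constant $C'$, independent of $n$, with
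$$\|x\|\le C'R^{rLn}\,\varepsilon_n^{-r}\,(\gamma/\lambda)^n\,\|x\|.$$
Choose $R$ with $R^{rL}\gamma<\lambda$. The factor in front of $\|x\|$ then tends to zero, which is a contradiction. ∎

### End of the proofs of Theorems A, B and C

Every element of $D^\dagger$ can be written $\sum\partial^{[k]}a_k$ with geometrically decaying $a_k$. The terms with $k_1=0$ form a logarithmic operator, which preserves each $t^{-a}E$. The other terms form an element of $\partial_1D^\dagger$, because $\partial_1^{[k]}=\partial_1\partial_1^{[k-1]}/k$ and $|1/k|\le k$. So $D^\dagger t^{-a-1}E\subset t^{-a-1}E+\partial_1E^\dagger$. Multiplying by $t$, we find
$$E^\dagger=D^\dagger\,t^{-a-1}E\quad\Longrightarrow\quad E^\dagger=t^{-a}E+\theta E^\dagger.\tag{11}$$
By Proposition 5 applied to $\mathcal E(a\mathcal Z)$, the right side implies that all $\alpha_j-a$ are admissible.

*Theorem A, "only if".* If $\rho_{\mathcal E}$ is an isomorphism, then $E^\dagger=D^\dagger t^{-1}E$. Apply (11) with $a=0$.

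*Theorem B, (1)⇒(3).* We use a density argument in the spirit of [BB, §2]. Coherence gives $E^\dagger=\sum_{j=1}^qD^\dagger x_j$, with all $x_j\in\sigma(\ell_\lambda)$ for some $\lambda<1$. Apply Lemma 4 to $\sigma:\ell_\lambda\to\widehat E$ and to the bounded maps
$$\widehat D_m^{\,q}\to\widehat E,\qquad (P_j)\mapsto\sum P_jx_j.$$
The tails of the series representing $x_i$ tend to zero in $\ell_\lambda$. So for some $m$ and some large $a$,
$$x_i=x_i'+\sum_jP_{ij}x_j,\qquad x'_i\in t^{-a-1}E,\quad P_{ij}\in\widehat D_m,\quad\|P_{ij}\|<1.$$
The matrix $1-(P_{ij})$ is invertible over $\widehat D_m$. Hence the $x_i'$ generate $E^\dagger$, and (11) shows that every $\alpha_j$ has type 1.

*Theorem C(1), converse.* In relative dimension one, the comparison map is injective and its cokernel is locally the two-term complex given by $\theta$ on $\mathcal E({}^\dagger Z)/\mathcal E$. If this complex is acyclic, then $\theta$ is bijective on global sections. These are $Q$, because $H^1(\mathfrak X,\mathcal E)=0$ for affine $\mathfrak X$. Apply Proposition 5.

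*Theorem C(2).* Logarithmic de Rham cohomology is finite-dimensional, by properness. If all exponents have type 1, apply part (1) to $\mathcal E(a\mathcal Z)$ for large $a$.

Conversely, suppose that $H^1_{\rm rig}$ is finite-dimensional. The sheaf $\mathcal E({}^\dagger Z)/\mathcal E$ is supported on the finite set $Z$. The long exact sequence then shows that $Q/\theta Q$ is finite-dimensional at each point of $Z$. Let $x_1,\dots,x_q$ represent a basis.

Repeat the argument used for Theorem B with the maps
$$\ell_\eta\times K^q\to\widehat Q,\qquad (v,c)\mapsto\theta\sigma(v)+\sum c_jx_j.$$
For some $a$ it gives $x_i\equiv\sum_jc_{ij}x_j$ modulo $Q_a+\theta Q$, with $|c_{ij}|<1$. Hence $Q=Q_a+\theta Q$, and Proposition 5 applies to $\mathcal E(a\mathcal Z)$. ∎

## 6. Overcoherence and overholonomicity

In this section $T=\emptyset$.

A coherent complex $\mathcal M$ is *overcoherent*, or *0-overholonomic*, if $({}^\dagger H)g^!\mathcal M$ is $\mathcal D^\dagger$-coherent for every smooth $g:\mathfrak X'\to\mathfrak X$ and every divisor $H$ of $X'$. For $\nu\ge1$, it is *$\nu$-overholonomic* if it and all the complexes $\mathbb D({}^\dagger H)g^!\mathcal M$ are $(\nu-1)$-overholonomic. It is *overholonomic* if this holds for all $\nu$.

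We use the following standard facts. None of them requires a Frobenius structure.

**(S1)** Overcoherence is preserved by $({}^\dagger H)$, and by $g^!$ for any morphism $g$ of smooth formal schemes. Coherence and $\nu$-overholonomicity are local properties. They are preserved by cones, by direct summands, and by $g_+$ for proper $g$. For proper $g$, the functor $g_+$ commutes with $\mathbb D$. See [B2], [C1], [C3, §3] and [V].

**(S2)** Let $\mathcal G$ be an isocrystal overconvergent along a divisor $H$, viewed as a $\mathcal D^\dagger_H$-module. Its localisation along a larger divisor is the restricted isocrystal. If $g^{-1}(H)$ is a divisor, then $g^!\mathcal G$ is a shift of the inverse image isocrystal $g^*\mathcal G$. The functors $g_+$ and $g^!$ are compatible with forgetting the divisor. See [C3, §1] and [C4].

**(S3)** Let $\mathcal G$ be as in (S2), with $X$ integral. Let $\phi:X'\to X$ be a projective, generically étale alteration with $X'$ smooth. Embed $X'$ in $\mathfrak P=\widehat{\mathbb P}^N_{\mathfrak X}$, and let $q:\mathfrak P\to\mathfrak X$ be the projection. Then $\mathcal G$ is a direct summand of $q_+\mathcal G'$, where $\mathcal G'=\mathbb R\underline\Gamma^\dagger_{X'}q^!\mathcal G$. On an open subset of $\mathfrak P$ where the embedding lifts to a closed immersion $i$ of smooth formal schemes, $\mathcal G'\simeq i_+(qi)^*\mathcal G$. See [C2, §6] and [C4, §5.3]. This is the descent used in the proof of [CT, 2.3.13].

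Say that $\mathcal E$ satisfies $(\mathrm P_+)$ if every element of $\Sigma(\mathcal E)$ has type 1. Say that it satisfies $(\mathrm P_\pm)$ if $\Sigma(\mathcal E)$ contains no Liouville number. Since $\Sigma(\mathcal E^\vee)=-\Sigma(\mathcal E)$, the second condition means that both $\mathcal E$ and $\mathcal E^\vee$ satisfy the first.

**Lemma 6.** *Each of $(\mathrm P_+)$ and $(\mathrm P_\pm)$ is preserved by:*

1. *twisting by $\pm\mathcal Z_i$;*
2. *inverse image by a logarithmic morphism $g:(\mathfrak X',\mathcal Z')\to(\mathfrak X,\mathcal Z)$;*
3. *in local coordinates, passing to $\mathcal E/t_1\mathcal E$ on $(\mathcal Z_1,\mathcal Z_1\cap\bigcup_{i>1}\mathcal Z_i)$, with the connection given by $\vartheta_2,\dots,\vartheta_d$.*

*Proof.* These operations give log-isocrystals by (C2). In case (3), the convergence estimate passes to the quotient.

Operation (1) shifts the elements of $\Sigma$ by integers.

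For (2), write locally $g^*t_i=u_i\prod_jt_j'^{\,m_{ij}}$ with units $u_i$. A stratum $\mathcal Z'_J$ maps into $\mathcal Z_I$, where $I$ is the set of $i$ with $m_{ij}>0$ for some $j\in J$. On that stratum,
$$\sum_{j\in J}n_j\mathrm{Res}'_j=\sum_{i\in I}\Big(\sum_{j\in J}n_jm_{ij}\Big)g^*\mathrm{Res}_i.$$
So $\Sigma(g^*\mathcal E)\subset\Sigma(\mathcal E)\cup\{0\}$.

In (3), the new residues are restrictions of the old ones, so $\Sigma$ can only shrink. ∎

**Lemma 7.** *Fix $\nu\ge0$ and one of the two conditions. Suppose that $\mathcal E({}^\dagger Z)$ is $\nu$-overholonomic for all triples $(\mathfrak X,\mathcal Z,\mathcal E)$ satisfying it. Then so is $u_+\mathcal E$ for all such triples.*

*Proof.* We use induction on $\dim X$ and work locally. The case $\mathcal Z=\emptyset$ is immediate. By (C3), $\mathrm{Kos}(\mathcal D^\dagger,\mathcal F)$ represents $u_+(\mathcal F(-\mathcal Z))$ for every log-isocrystal $\mathcal F$. By (9), this complex is $\nu$-overholonomic for $\mathcal F=\mathcal E(a\mathcal Z)$ with $a$ large. It therefore suffices to show that the property passes from a twist $\mathcal F$ of $\mathcal E$ to $t_i\mathcal F$. Take $i=1$.

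Since $\mathcal D^\dagger$ is flat over $\mathcal O_{\mathfrak X,\mathbb Q}$, there is an exact sequence
$$0\to\mathrm{Kos}(\mathcal D^\dagger,t_1\mathcal F)\to\mathrm{Kos}(\mathcal D^\dagger,\mathcal F)\to\mathrm{Kos}(\mathcal D^\dagger,\mathcal F/t_1\mathcal F)\to0.$$
The transfer module of the inclusion $i:\mathcal Z_1\to\mathfrak X$ is $\mathcal D^\dagger/\mathcal D^\dagger t_1$. So, by (6), the last complex is the cone of the endomorphism $-(\theta_1+1)$ of
$$i_+\,\mathrm{Kos}(\mathcal D^\dagger_{\mathcal Z_1,\mathbb Q},\mathcal F/t_1\mathcal F).$$
This complex is $\nu$-overholonomic by Lemma 6, the induction hypothesis and (S1). We conclude by stability under cones. ∎

### Proof of Theorem D: sufficiency

We show that $\mathcal E({}^\dagger Z)$ is overcoherent under $(\mathrm P_+)$, and $\nu$-overholonomic for all $\nu$ under $(\mathrm P_\pm)$. Lemma 7 then gives the same conclusions for $u_+\mathcal E$.

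The module $\mathcal E({}^\dagger Z)$ is coherent by Theorem B. By Lemma 6 and (S2), its smooth inverse images are shifts of modules of the same kind. So it suffices to study $\mathcal G=\mathcal E({}^\dagger H)$ and its dual, for divisors $H\supset Z$. We may assume that $\mathfrak X$ is affine and connected, with coordinates.

By de Jong's theorem [dJ], there is an alteration $\phi$ as in (S3) such that $Z'=\phi^{-1}(H)_{\rm red}$ has strict normal crossings. Locally on $X'$, lift $(X',Z')$ to an affine pair $(\mathfrak X',\mathcal Z')$ with coordinates. Each $\phi^*t_i$, for $i\le s$, is a unit times a monomial in the equations of $Z'$. Lift these units, and lift the $\phi^*t_i$ for $i>s$. Since $\mathfrak X$ is étale over affine space, this defines a logarithmic lift $g:\mathfrak X'\to\mathfrak X$ of $\phi$.

Lifting also the map to $\mathbb P^N$ gives a closed immersion $i$ into an open subset of $\mathfrak P$, with $qi=g$. Thus, locally on $\mathfrak P$,
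$$\mathcal G'\simeq i_+\big(\mathcal E'({}^\dagger Z')\big),\qquad\mathcal E'=g^*\mathcal E.\tag{12}$$
By Lemma 6, $\mathcal E'$ satisfies the same condition as $\mathcal E$.

Assume $(\mathrm P_+)$. By Theorem B and (12), $\mathcal G'$ is $\mathcal D^\dagger$-coherent. So are $q_+\mathcal G'$ and its summand $\mathcal G$. This proves overcoherence.

Assume $(\mathrm P_\pm)$. We use induction on $\nu\ge1$, for all triples at once. By (9) and (C3), for large $a$,
$$\mathbb D\big(\mathcal E'({}^\dagger Z')\big)\simeq u_+\big(\mathcal E'^\vee(-(a+1)\mathcal Z')\big).$$
This module is $(\nu-1)$-overholonomic, by the induction hypothesis and Lemmas 6 and 7. By (12) and (S1), so is $\mathbb D\mathcal G'$. Hence so is the summand $\mathbb D\mathcal G$ of $q_+\mathbb D\mathcal G'$. This completes the induction.

### Proof of Theorem D: necessity

Suppose that $\mathcal M$ is overcoherent. Then so is its localisation $\mathcal E({}^\dagger Z)$.

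Let $\tau$ be an eigenvalue of $\sum_{i\in I}m_i\mathrm{Res}_i$ on a component of $\mathcal Z_I$. Shrink $\mathfrak X$ around a general point of that component, so that $I=\{1,\dots,s\}$. Let $g:\mathfrak X'\to\mathfrak X$ be the base change, along the étale coordinate map, of
$$(w,t_{s+1},\dots,t_d)\mapsto(w^{m_1},\dots,w^{m_s},t_{s+1},\dots,t_d).$$
Then $\mathfrak X'$ is smooth, $\mathcal Z'=V(w)$ is isomorphic to $\mathcal Z_I$, and $\tau$ is an exponent of $g^*\mathcal E$. By (S1) and (S2), $(g^*\mathcal E)({}^\dagger Z')$ is coherent. So $\tau$ has type 1 by Theorem B. This proves (1).

If $\mathcal M$ is overholonomic, then $\mathcal M$ and $\mathbb D\mathcal M$ are overcoherent by definition. Suppose, finally, that both are overcoherent. Then $\mathcal E$ satisfies $(\mathrm P_+)$. For either choice of $\mathcal M$, (9) shows that $\mathcal M\simeq u_+(\mathcal E(a\mathcal Z))$ for some $a\ge0$. Apply part (1) to
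$$\mathbb D\mathcal M\simeq u_+(\mathcal E^\vee(-(a+1)\mathcal Z)).$$
It shows that $\mathcal E^\vee$ satisfies $(\mathrm P_+)$. Hence $\mathcal E$ satisfies $(\mathrm P_\pm)$. ∎

## 7. Examples

The following number is Le Bras's example of a number of type zero [BB, §3]. Put $k_1=p$, $k_{i+1}=p^{2k_i}$ and $\beta=\sum_ip^{k_i}$.

**Lemma 8.** *The number $\beta$ has type 0, while $-m\beta$ has type 1 for every integer $m\ge1$.*

*Proof.* The partial sums $\beta_i$ satisfy $\beta_i\le2p^{k_i}$ and $|\beta-\beta_i|=p^{-k_{i+1}}$. So $|\beta-\beta_i|^{1/\beta_i}\to0$.

Fix $m$. For large $n$, let $i$ be minimal with $m\beta_i+n<p^{k_{i+1}}$. Then
$$|m\beta+n|=|m\beta_i+n|\ge(m\beta_i+n)^{-1}.$$
The index $i$ tends to infinity with $n$. By minimality, $p^{k_i}\le m\beta_{i-1}+n\le p^{k_i}/2+n$ for large $n$, so $\beta_i\le4n$. Hence $|m\beta+n|\ge((4m+1)n)^{-1}$. ∎

Liouville numbers have Haar measure zero, by the Borel–Cantelli lemma. So for fixed $\alpha\in\mathbb Z_p$ and almost every $\gamma\in\mathbb Z_p$, no integer multiple of $\alpha+\gamma$ is Liouville.

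**Proof of Corollary E.** On $\widehat{\mathbb P}^1$ with $\mathcal Z=\{0,1,\infty\}$, let $\mathcal E$ be the trivial line bundle with connection
$$d-\beta\,\frac{dt}{t}+\gamma\,\frac{dt}{t-1}.$$
It is convergent, because binomial coefficients of $p$-adic integers are integral. Its exponents are $-\beta$, $\gamma$ and $\beta-\gamma$, and $\Sigma(\mathcal E)$ consists of their positive multiples. For almost every $\gamma$, Lemma 8 shows that $(\mathrm P_+)$ holds and $(\mathrm P_\pm)$ fails. By Theorems B and D, $\mathcal E({}^\dagger Z)$ is holonomic and overcoherent, and its dual is not overcoherent. ∎

**Holonomic but not overcoherent.** On $\widehat{\mathbb A}^2$ with $\mathcal Z=V(t_1t_2)$, take the connection $d+\gamma\,dt_1/t_1+(\beta-\gamma)\,dt_2/t_2$. For almost every $\gamma$ both exponents are admissible, but $\beta\in\Sigma(\mathcal E)$. So $\mathcal E({}^\dagger Z)$ is holonomic and not overcoherent.

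**An irreducible example with a Liouville difference.** For $a,b,c\in\mathbb Z_p$, consider the hypergeometric connection on $\widehat{\mathbb P}^1$ with basis $e,\theta e$ and relation
$$\theta(\theta+c-1)e=t(\theta+a)(\theta+b)e.$$
It has logarithmic poles. Its exponents are $\{0,1-c\}$ at $0$, $\{0,c-a-b-1\}$ at $1$, and $\{a,b\}$ at $\infty$.

This connection is convergent, by the following classical argument. For integers $a<c\le b\le0$, the equation has two independent polynomial solutions. The Dwork–Robba bound [DR] then shows that the coordinates of $\partial^{[k]}e$ in the basis $e,\partial e$ have Gauss norm at most $k$, for $k\ge1$. These coordinates are polynomial in $(a,b,c)$, and such integer triples are dense in $\mathbb Z_p^3$. So the bound holds for all parameters.

Take $b=a+\beta$. For almost every $(a,c)$, condition $(\mathrm P_\pm)$ holds, no exponent is a positive integer, and none of $a,b,c-a,c-b$ is an integer. By Theorems A and D, $\rho_{\mathcal E}$ is an isomorphism and $\mathcal E({}^\dagger Z)$ is overholonomic.

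The exponents at $\infty$ differ by the Liouville number $\beta$, so neither theorem of [CT] applies. The connection is irreducible by the classical criterion, so it is not an extension of rank-one log-isocrystals either.
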